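\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\kk}{\varkappa}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\iindex}{index}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\one}{{\mathbf 1}}

\numberwithin{equation}{section}
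\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Pushnitski's identity]{Pushnitski's identity holds whenever both spectral shift functions exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_A=d/dt+A(t)$, where $A(t)$ is a continuous family of self-adjoint operators with a common domain and with limits $A^\pm$. Pushnitski's identity expresses the spectral shift function of the pair $D_AD_A^*$, $D_A^*D_A$ through that of the pair $A^+$, $A^-$. We prove this identity, with the exact additive constant, assuming only that the two spectral shift functions exist. Without a common domain the statement is false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\H$ be a separable Hilbert space. We consider self-adjoint operators $A(t)$ in $\H$, where $t\in\overline\R=[-\infty,\infty]$, write $A^\pm=A(\pm\infty)$, and assume that
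\begin{equation}
\Dom A(t)=\Dom A^-,\qquad A(t)(A^-+i)^{-1}\text{ is norm continuous on }\overline\R.
\label{a1}
\end{equation}
This is the setting of the ``index $=$ spectral flow'' theorem of Robbin and Salamon \cite{RS}, but without differentiability, discreteness of the spectrum or invertibility of $A^\pm$. In $L^2(\R;\H)$ we define
$$
D_A=\frac d{dt}+A(t),\qquad \Dom D_A=W^1_2(\R;\H)\cap L^2(\R;\Dom A^-).
$$
This operator is closed, and its adjoint is $-d/dt+A(t)$ on the same domain (Lemma~\ref{l.b1}). We put $H=D_A^*D_A$ and $\wt H=D_AD_A^*$.

Building on \cite{Callias,BGGSS}, Pushnitski \cite[Theorem 1.1]{Pu08} proved the following. If $A(t)-A^-$ is differentiable in the trace norm and $\int\norm{A'(t)}_{S_1}dt<\infty$, then the resolvents of $\wt H$ and $H$ differ by a trace class operator, and Krein's spectral shift functions satisfy
\begin{equation}
\xi(\lambda;\wt H,H)=\frac1\pi\int_{-\sqrt\lambda}^{\sqrt\lambda}\xi(s;A^+,A^-)\frac{ds}{\sqrt{\lambda-s^2}}
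\quad\text{for a.e. }\lambda>0.
\label{a2}
\end{equation}
The index theorem is the limit $\lambda\to0$ of this identity.

The condition on $A'$ has since been relaxed several times. Gesztesy, Latushkin, Makarov, Sukochev and Tomilov \cite{GLMST} proved \eqref{a2} when $A'(t)(A^-+i)^{-1}$ is integrable in the trace norm. Carey, Levitina, Potapov and Sukochev \cite{CLPS} allowed any power of the resolvent here, for bounded perturbations subject to some further conditions. Most recently, F\"urst and Kevo \cite{FK} obtained the corresponding formula for $\Tr(e^{-\tau H}-e^{-\tau\wt H})$ for perturbations which need not be relatively compact. With $\langle x\rangle=(1+x^2)^{1/2}$, they assume that for some $\alpha>1$
$$
\int_{-\infty}^\infty\norm{\langle A^-\rangle^{-1/2}A'(t)\langle A^-\rangle^{1/2-\alpha}}_{S_1}dt<\infty,
$$
that the operators $\langle A(t)\rangle^\alpha$ have a common domain and uniformly equivalent graph norms, and that $A'$ obeys local $L^2$ bounds in the associated scale of spaces.

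All these families satisfy \eqref{a1}. In each case a trace class condition on $A'$ is used twice: to give a meaning to the two sides of the formula, and to prove that they are equal. The aim of this paper is to show that no such condition is needed for the second purpose. Under \eqref{a1}, the identity \eqref{a2} is true as soon as its two sides are defined.

\subsection{Notation}
$S_1$ and $S_2$ stand for the trace class and the Hilbert--Schmidt class, and $E_T(\Delta)$ for the spectral projections of a self-adjoint operator $T$. Traces in $\H$ are written $\tr$, and traces in spaces of functions of $t$ are written $\Tr$. A function of $t$ and the operator of multiplication by it are denoted by the same letter. We do not distinguish between a densely defined bounded operator and its closure. A \emph{switch function} is a smooth real function $h$ with $h'\in C_0^\infty(\R)$, $h(-\infty)=0$ and $h(+\infty)=1$.

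\subsection{The spectral shift function}
We call self-adjoint operators $T_1$, $T_0$ \emph{locally comparable} if
$$
f(T_1)-f(T_0)\in S_1\quad\text{for all }f\in C_0^\infty(\R).
$$
This is the least one needs in order to write down the Lifshits--Krein trace formula
\begin{equation}
\Tr(f(T_1)-f(T_0))=\int_{-\infty}^\infty\xi(\lambda;T_1,T_0)f'(\lambda)\,d\lambda,\qquad f\in C_0^\infty(\R).
\label{a3}
\end{equation}
A spectral shift function is a real function $\xi\in L^1_{\rm loc}(\R)$ satisfying \eqref{a3}. It is unique up to an additive constant. Two operators are locally comparable if their resolvents differ by a trace class operator. For semibounded operators, powers of the resolvents or the heat semigroups may be used instead. If $T_1-T_0\in S_1$, then there is exactly one spectral shift function in $L^1(\R)$, which we call \emph{Krein's function}. See \cite[Chapter 8]{Yafaev} for these facts.

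If $\wt H$ and $H$ are locally comparable, then $\xi(\cdot;\wt H,H)$ exists. Indeed, on $(-\infty,a)$ one can take Krein's function of the pair $b(\wt H)$, $b(H)$, where $b$ is smooth and non-decreasing, $b(\lambda)=\lambda$ on $[0,a]$, and $b$ is constant near $+\infty$. As usual, we require $\xi(\lambda;\wt H,H)=0$ for $\lambda<0$.

\subsection{The spectral shift function and the winding number}
The operators $A^\pm$ need not be semibounded, and the constant in $\xi(\cdot;A^+,A^-)$ has to be fixed by the path. We do this topologically, in the spirit of \cite{Pu01,Wahl}.

Let $\UU_\infty$ be the group of unitary operators $W$ in $\H$ with $W-I$ compact, and let $\UU_1$ be the group of those with $W-I\in S_1$, in the trace norm topology. Both groups are path connected, and the inclusion $\UU_1\to\UU_\infty$ and the map $\det:\UU_1\to\T$ induce isomorphisms of fundamental groups; see \cite{Palais} and \cite[Section 6]{KL}. So a path $W$ in $\UU_\infty$ from $I$ to a point of $\UU_1$ is homotopic, with fixed ends, to a path in $\UU_1$. We denote by $\wind W\in\R$ the increment of $\frac1{2\pi}\arg\det$ along the latter path. This number is well defined, invariant under homotopies with fixed ends, and additive under pointwise products. For a loop it is an integer, which vanishes only if the loop is contractible.

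Suppose that $A^+$ and $A^-$ are locally comparable and that
\begin{equation}
(A(t)+i)^{-1}-(A^-+i)^{-1}\text{ is compact for all }t.
\label{a4}
\end{equation}
For a switch function $h$, put $U_A(t)=e^{2\pi ih(A(t))}$. Since $e^{2\pi ih}-1\in C_0^\infty(\R)$, the path $U_A(t)U_A(-\infty)^*$ is of the kind just described. We say that $\xi(\cdot;A^+,A^-)$ is \emph{normalised along $A$} if, for every switch function $h$,
\begin{equation}
\int_{-\infty}^\infty\xi(s;A^+,A^-)h'(s)\,ds=\wind\bigl(U_A(\cdot)U_A(-\infty)^*\bigr).
\label{a5}
\end{equation}
If $A(t)-A^-$ is a continuous $S_1$-valued function on $\overline\R$, then Krein's function is normalised along $A$, because
\begin{equation}
\det\bigl(U_A(t)U_A(-\infty)^*\bigr)=\exp\bigl(2\pi i\tr(h(A(t))-h(A^-))\bigr).
\label{a6}
\end{equation}
If $A^\pm$ are invertible and $h'$ is supported close to $0$, then the right side of \eqref{a5} is the spectral flow of $A(t)$ through zero (cf.\ \cite{Wahl}). In that case \eqref{a5} says that $\xi(0;A^+,A^-)$ equals the spectral flow.

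\subsection{Main result}

\begin{theorem}\label{thm.a1}
Assume \eqref{a1}. Suppose that $\wt H$, $H$ are locally comparable and that $A^+$, $A^-$ are locally comparable. Then \eqref{a4} holds, there is a unique spectral shift function $\xi(\cdot;A^+,A^-)$ normalised along $A$, and it satisfies \eqref{a2}. The integral in \eqref{a2} converges absolutely for a.e.\ $\lambda>0$.
\end{theorem}

The family is not assumed to be differentiable, and for finite $t$ the pair $A(t)$, $A^-$ may have no spectral shift function at all (see the end of Section~\ref{sec.d}). For bounded operators, the existence of the left side of \eqref{a2} is enough.

\begin{corollary}\label{cr.a2}
Let the self-adjoint operators $A(t)$ be bounded and norm continuous on $\overline\R$. If $\wt H$, $H$ are locally comparable, then $A^+-A^-\in S_1$ and \eqref{a2} holds with Krein's function $\xi(\cdot;A^+,A^-)$.
\end{corollary}

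The formula for the Witten index found in \cite{CGPST,CLPS} also extends.

\begin{corollary}\label{cr.a3}
Under the hypotheses of Theorem~\ref{thm.a1}, let $0$ be a right and a left Lebesgue point of $\xi(\cdot;A^+,A^-)$, with values $\xi_+$ and $\xi_-$. Then for all $\f\in C_0^\infty(\R)$ with $\f(0)=1$,
\begin{equation}
\lim_{\tau\to\infty}\Tr\bigl(\f(\tau H)-\f(\tau\wt H)\bigr)=\tfrac12(\xi_++\xi_-).
\label{a7}
\end{equation}
If $e^{-\tau_0\wt H}-e^{-\tau_0H}\in S_1$ for some $\tau_0>0$, one can also take $\f(\lambda)=e^{-\lambda}$. If $A^\pm$ are invertible, then $D_A$ is Fredholm and $\iindex D_A=\xi(0;A^+,A^-)$.
\end{corollary}

The hypotheses of Theorem~\ref{thm.a1} can be checked by the following test. By $A'$ we mean the derivative in the sense that $A(t)v-A(s)v=\int_s^tA'(r)v\,dr$ for $v\in\Dom A^-$.

\begin{theorem}\label{thm.a4}
Assume \eqref{a1}, and suppose that for every bounded interval $\Delta$
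\begin{equation}
\int_{-\infty}^\infty\norm{A'(t)(A^-+i)^{-1}}\,dt<\infty,\qquad
\int_{-\infty}^\infty\norm{A'(t)E_{A^-}(\Delta)}_{S_1}dt<\infty.
\label{a8}
\end{equation}
Then both pairs are locally comparable, so that \eqref{a2} holds. Moreover,
\begin{equation}
\int_{-\infty}^\infty\xi(s;A^+,A^-)f(s)\,ds=\int_{-\infty}^\infty\tr\bigl(A'(t)f(A(t))\bigr)dt,\qquad f\in C_0^\infty(\R).
\label{a9}
\end{equation}
\end{theorem}

For trace class perturbations, \eqref{a9} is due to Birman and Solomyak \cite{BS}. The second integral in \eqref{a8} may grow arbitrarily fast with $\Delta$, and nothing is assumed about higher powers of $A(t)$. For example, let $A^-$ be the free Dirac operator in $\R^d$, and let $A(t)=A^-+\theta(t)V$ with a monotone switch function $\theta$. By \cite[Theorem 4.5]{Simon}, the theorem applies to every Hermitian potential $V\in\ell^1(L^2)$ of relative bound less than one, which need be neither smooth nor bounded.

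We do not claim that the hypotheses of \cite{FK} imply \eqref{a8}. The families of \cite{FK}, like those of \cite{Pu08,GLMST,CLPS}, do however fall under Theorem~\ref{thm.a1}; see the remark after Lemma~\ref{l.d1}.

Finally, the common domain is essential in Theorem~\ref{thm.a1}, and neither comparability assumption follows from the other. One direction of the last claim is clear: take a loop violating \eqref{a4}.

\begin{theorem}\label{thm.a5}
{\rm(i)} There is a family $A(t)$, constant near $\pm\infty$ and with $(A(t)+i)^{-1}$ infinitely differentiable in norm, with the following properties. The operators $\pm d/dt+A(t)$, defined on $\{v\in W^1_2(\R;\H):Av\in L^2(\R;\H)\}$, are adjoint to each other. Both pairs $\wt H$, $H$ and $A^+$, $A^-$ have trace class resolvent differences. The identity \eqref{a2} fails for every choice of the additive constants.

{\rm(ii)} There is a family satisfying \eqref{a1} for which $\wt H$, $H$ are locally comparable but $A^+$, $A^-$ are not.
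\end{theorem}

\subsection{The strategy of the proof}
The proofs in \cite{Pu08,GLMST,CLPS,FK} approximate $A(t)$ by simpler families, with errors controlled by the condition on $A'$. We have no such control, and we use an exact comparison instead. We construct a bounded family $C(t)$ to which Pushnitski's theorem applies and whose limits coincide with $A^\pm$ on a given spectral interval. To the families $A$ and $C$ we attach self-adjoint unitary operators $\Sigma_A$ and $\Sigma_C$, which are versions of the usual index idempotents (cf.\ \cite{CM}). The key identity is
\begin{equation}
\Tr\bigl(\f(\wt H)-\f(H)\bigr)-\Tr\bigl(\f(\wt H_C)-\f(H_C)\bigr)=\iindex(\Sigma_A,\Sigma_C).
\label{a10}
\end{equation}
Here $H_C=D_C^*D_C$, $\wt H_C=D_CD_C^*$, $\f$ is a cut-off function, and the right side is the index of a pair of projections.

If $\Sigma_A-\Sigma_C$ were of trace class, \eqref{a10} would follow from a theorem of Avron, Seiler and Simon \cite{ASS}; compare the invariance theorem of Gesztesy and Simon \cite{GS}. We borrow the algebra of \cite{ASS}, and make up for the missing trace class property as follows. Since $2\,d/dt=D_A-D_A^*$, local comparability of $\wt H$ and $H$ makes the commutator of $d/dt$ with $\Sigma_A$ a trace class operator in a weak sense. Integrating this commutator over translations gives local trace norm bounds for $\Sigma_A-\Sigma_C$ which decay at infinity. These bounds suffice for \eqref{a10}. A homotopy argument, based on a construction like that of Loring \cite{Loring}, then shows that the index vanishes when the winding numbers of $A$ and $C$ agree.

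Section~\ref{sec.b} derives Theorem~\ref{thm.a1} and its corollaries from two propositions on the index, which are proved in Section~\ref{sec.c}. Theorems~\ref{thm.a4} and~\ref{thm.a5} are proved in Section~\ref{sec.d}.

\section{Proofs}\label{sec.b}

\subsection{Preliminaries}
Let $p=-i\,d/dt$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. In $L^2(\R;\H\oplus\H)$, put
$$
\DD_A=\sigma_1A+\sigma_2p=\begin{pmatrix}0&A-ip\\A+ip&0\end{pmatrix},\qquad
\Lambda=I+\lfloor\abs{A^-}\rfloor,\qquad M=\Lambda+ip.
$$
Here $\lfloor\cdot\rfloor$ is the integer part, so $\Lambda$ has a basis of eigenvectors in $\H$. Operators in $L^2(\R;\H)$ act diagonally in $L^2(\R;\H\oplus\H)$. The operator $M$ is normal and invertible, $\norm{Mv}^2=\norm{\Lambda v}^2+\norm{v'}^2$, and we take $\Dom\DD_A=\Dom M$. The invertible operators $(A(t)+i)\Lambda^{-1}$ depend continuously on $t\in\overline\R$, so the graph norms of the $A(t)$ are uniformly equivalent.

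We often use the Helffer--Sj\"ostrand formula \cite[Section 2.2]{Davies}. For $f\in C_0^\infty(\R)$ there is a compactly supported complex measure $\mu_f$ on $\C$ such that for all self-adjoint $T$ and all $n$,
\begin{equation}
f(T)=\int(T-z)^{-1}d\mu_f(z),\qquad\int\abs{\IM z}^{-n}d\abs{\mu_f}(z)<\infty.
\label{b1}
\end{equation}

For $\kk\geq1$ let $A_\kk(t)=\kk^{-1}A(t/\kk)$. Then $D_{A_\kk}$ is unitarily equivalent to $\kk^{-1}D_A$. Local comparability and the conditions \eqref{a1}, \eqref{a4}, \eqref{a5} are preserved by this rescaling. The identity \eqref{a2} for $A_\kk$ on $(0,1)$ is the identity \eqref{a2} for $A$ on $(0,\kk^2)$. Call a family \emph{$\delta$-slow} if
$$
\norm{(A(t)-A(s))(A(s)+i)^{-1}}\leq\delta\quad\text{for }\abs{t-s}\leq1/\delta.
$$
By uniform continuity, for each $\delta>0$ the family $A_\kk$ is $\delta$-slow for all large $\kk$.

Fix a real $\zeta\in C_0^\infty(-1,1)$ with $\sum_{j\in\Z}\zeta(t-j)^2=1$. Given $\delta$, put $\zeta_j(t)=\zeta(\delta t-j)$ and $t_j=j/\delta$. Let $J$ be the isometry $v\mapsto(\zeta_jv)_{j\in\Z}$, and let $\DD_\oplus=\bigoplus_j(\sigma_1A(t_j)+\sigma_2p)$. The next lemma is the familiar freezing of coefficients; cf.\ \cite{RS,AW}.

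\begin{lemma}\label{l.b1}
Under \eqref{a1}, $\DD_A$ is self-adjoint. If $A$ is $\delta$-slow and $w\in C_0^\infty(\R)$, then
$\norm{w(\DD_A)-J^*w(\DD_\oplus)J}\leq c\delta$, where $c$ depends only on $w$ and $\zeta$.
\end{lemma}

\begin{proof}
By rescaling, we may assume in the first claim that $A$ is $\delta$-slow with $\delta$ small. The operator $\DD_\oplus$ is self-adjoint, and $J^*$ maps its domain into $\Dom M$. For $v=(v_j)$ in this domain,
\begin{gather*}
(\DD_AJ^*-J^*\DD_\oplus)v=\sum_j\bigl(\sigma_1\zeta_j(A-A(t_j))v_j-i\sigma_2\zeta_j'v_j\bigr),\\
\norm{(\DD_\oplus\pm i)v}^2=\sum_j\bigl(\norm{(A(t_j)+i)v_j}^2+\norm{v_j'}^2\bigr).
\end{gather*}
At most two of the $\zeta_j$ are non-zero at any point. Therefore
\begin{equation}
\norm{(\DD_AJ^*-J^*\DD_\oplus)(\DD_\oplus\pm i)^{-1}}\leq c\delta.
\label{b2}
\end{equation}
Hence $(\DD_A\pm i)J^*(\DD_\oplus\pm i)^{-1}J=I+O(\delta)$ is invertible, and the symmetric operator $\DD_A$ is self-adjoint. By \eqref{b1}, \eqref{b2} and the resolvent identity, $w(\DD_A)J^*-J^*w(\DD_\oplus)=O(\delta)$. Multiplying by $J$ gives the second claim.
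\end{proof}

In particular, $\DD_A^2=H\oplus\wt H$.

\subsection{Trace class inclusions}
Let $\BB$ be the set of bounded operators $X$ in $L^2(\R;\H\oplus\H)$ for which $y\mapsto e^{iyt}Xe^{-iyt}$ is infinitely differentiable in norm. It is a $*$-algebra, closed under inversion and under the holomorphic functional calculus. It contains $M^{-1}$ and all bounded multiplication operators. Let $\one_j$ be the indicator function of $[j,j+1)$, and put
$$
\rho_r(t)=(t-r+i)^{-1},\qquad\rho=\rho_0,\qquad X^{(r)}=e^{irp}Xe^{-irp},\qquad\BB_0=M^{-1}\BB M^{-1}.
$$
For $X\in\BB$, all iterated commutators of $X$ with $t$ are bounded. It follows that
\begin{equation}
\norm{\one_jX\one_k}\leq c_n(1+\abs{j-k})^{-n}\ \text{ for all }n,\qquad
\sup_r\norm{\rho_r^{\mp1}X\rho_r^{\pm1}}<\infty.
\label{b3}
\end{equation}
Commutators with $p$, $D_A$ and $D_A^*$ are understood as forms on $\Dom M$.

\begin{lemma}\label{l.b2}
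Assume \eqref{a1} and let $w\in C_0^\infty(\R)$. Then:

{\rm(i)} $w(\DD_A)$ and $w(\DD_{A^\pm})$ belong to $\BB_0$;

{\rm(ii)} $w(\DD_A)^{(r)}\to w(\DD_{A^\pm})$ strongly as $r\to\pm\infty$;

{\rm(iii)} if $\wt H$, $H$ are locally comparable, then $M^{-1}[p,w(\DD_A)]M^{-1}\in S_1$.
\end{lemma}

\begin{proof}
(i) Conjugation by $e^{iyt}$ takes $\DD_A$ to $\DD_A-y\sigma_2$ and $M$ to $M-iy$. So $M(\DD_A+i)^{-1}$ and $M^*(\DD_A-i)^{-1}$ lie in $\BB$. By \eqref{b1}, so does $w_1(\DD_A)$, where $w_1(x)=(x+i)^2w(x)$. Now write $w(\DD_A)=(\DD_A+i)^{-1}w_1(\DD_A)(\DD_A+i)^{-1}$. The same argument applies to the constant families $A^\pm$.

(ii) We have $w(\DD_A)^{(r)}=w(\DD_{A(\cdot+r)})$. By dominated convergence, $\DD_{A(\cdot+r)}v\to\DD_{A^\pm}v$ for all $v\in\Dom M$. This implies strong resolvent convergence.

(iii) Let $D=D_A$. Write $w(x)=\psi_0(x^2)+x\psi_1(x^2)$ with $\psi_0,\psi_1\in C_0^\infty(\R)$. The entries of $w(\DD_A)$ then have the form $\psi(H)$, $D\psi(H)$, $\psi(\wt H)$, $D^*\psi(\wt H)$. Put $d_\psi=\psi(\wt H)-\psi(H)\in S_1$. On $\Dom M$ we have $D\psi(H)=\psi(\wt H)D$ and $D^*\psi(\wt H)=\psi(H)D^*$. Hence
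\begin{align*}
[D,\psi(H)]&=d_\psi D,&[D^*,\psi(H)]&=-D^*d_\psi,\\
[D,D\psi(H)]&=Dd_\psi D,&[D^*,D\psi(H)]&=H\psi(H)-\wt H\psi(\wt H).
\end{align*}
The products of $D$ or $D^*$ with $M^{-1}$, in either order, are bounded. So each of these commutators is of trace class after multiplication by $M^{-1}$ on both sides. For the other two entries, interchange $D$ and $D^*$. Finally, $2ip=D-D^*$.
\end{proof}

\begin{lemma}\label{l.b3}
Let $Z\in\BB_0$ and $M^{-1}[p,Z]M^{-1}\in S_1$. Suppose that $Z^{(r)}\to0$ weakly as $r\to-\infty$ (respectively, as $r\to+\infty$). Then
$$
\nu_Z(r):=\norm{\rho_rM^{-1}ZM^{-1}\rho_r}_{S_1}
$$
is finite for all $r$ and tends to zero as $r\to-\infty$ (respectively, as $r\to+\infty$), and $Z\rho$ is compact. If $Z^{(r)}\to0$ weakly at both ends, then $Z$ is compact.
\end{lemma}

\begin{proof}
1. Put $Z_1=M^{-1}ZM^{-1}$ and $K=iM^{-1}[p,Z]M^{-1}$. We have
$$
\int_{-\infty}^\infty\norm{\rho K^{(s)}\rho}_{S_1}ds\leq\pi\norm K_{S_1}.
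$$
Indeed, it suffices to check this for a rank one operator $(\cdot,g)f$. The integrand is then $\norm{\rho f(\cdot+s)}\,\norm{\rho g(\cdot+s)}$, and the bound follows from the Cauchy--Schwarz inequality and $\int\abs\rho^2=\pi$.

The weak derivative of $Z_1^{(r)}$ in $r$ is $K^{(r)}$. So $\rho Z_1^{(r)}\rho$ equals $\int_{-\infty}^r\rho K^{(s)}\rho\,ds$ in the first case and $-\int_r^\infty\rho K^{(s)}\rho\,ds$ in the second. As $\nu_Z(r)=\norm{\rho Z_1^{(r)}\rho}_{S_1}$, the claims about $\nu_Z$ follow.

2. The operator $\rho Z_1\rho$ is compact and $\rho^{-1}Z_1\rho$ is bounded. Hence $Z_1\rho$ is compact. Suppose that $\nu_Z$ tends to zero at both ends. Then for fixed $k$ the compact operators $\one_jZ_1\one_{j+k}$ tend to zero in norm as $\abs j\to\infty$, so their sum over $j$ is compact. By \eqref{b3}, the remaining sum over $k$ converges in norm. Thus $Z_1$ is compact.

3. Let $F_n=nM(M+n)^{-1}\in\BB$. We have $F_nM^{-2}-M^{-1}=-(M+n)^{-1}\to0$ in norm. Since $Z\in\BB_0$, it follows that $F_nZ_1F_n\to Z$ in norm. Also, $F_n\rho$ is $\rho$ times a bounded operator. So both conclusions of step 2 pass from $Z_1$ to $Z$.
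\end{proof}

\begin{lemma}\label{l.b4}
Assume \eqref{a1}. If $\wt H$, $H$ are locally comparable, then \eqref{a4} holds.
\end{lemma}

\begin{proof}
The operator $w(\DD_{A^-})$ commutes with $p$. By Lemmas~\ref{l.b2} and~\ref{l.b3}, $(w(\DD_A)-w(\DD_{A^-}))\rho$ is compact for $w\in C_0^\infty(\R)$. By uniform approximation, this remains true for $w(x)=(x+i)^{-1}$. So, with $B(t)=A(t)-A^-$, the operator
$$
X=(\DD_A+i)^{-1}\sigma_1B(\DD_{A^-}+i)^{-1}\rho
$$
is compact. For real $\chi\in C_0^\infty(\R)$ and $v\in\H\oplus\H$, put $(\iota v)(t)=\chi(t)\Lambda^{-1}v$. The operators $(\DD_A-i)\iota$ and $\rho^{-1}(\DD_{A^-}+i)\iota$ are bounded. Therefore
$$
\sigma_1\int\chi(t)^2\Lambda^{-1}B(t)\Lambda^{-1}dt=\bigl((\DD_A-i)\iota\bigr)^*X\rho^{-1}(\DD_{A^-}+i)\iota
$$
is compact. By continuity in $t$, each $\Lambda^{-1}B(t)\Lambda^{-1}$ is compact. Now \eqref{a4} follows from the resolvent identity.
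\end{proof}

\subsection{A trace class model}
Let $\II$ be the space of $V\in S_1$ of the form $V=\Lambda^{-1}V_1\Lambda^{-1}$ with $V_1$ bounded. By a \emph{model} for $A^\pm$ we mean a pair of bounded self-adjoint operators $C^\pm$ such that $C^-$ commutes with $\Lambda$, $C^+-C^-\in\II$, and
\begin{equation}
f(C^\pm)=f(A^\pm)\quad\text{for all continuous $f$ vanishing outside $(-1,1)$}.
\label{b4}
\end{equation}

\begin{lemma}\label{l.b5}
If $A^+$, $A^-$ are locally comparable and have the same domain, then a model exists.
\end{lemma}

\begin{proof}
1. Let $b(x)=\max(-3,\min(x,3))$ and $C^-=b(A^-)$. Write $b=q+g$, where $q\in C_0^\infty(\R)$ is real and $g=0$ on $[-3,3]$. Put $E=E_{A^+}((-2,2))$, $E^\perp=I-E$, and
$$
C_1=q(A^+)+E^\perp g(A^-)E^\perp.
$$
Since $\Dom A^+=\Dom\Lambda$, the operators $\Lambda q(A^\pm)\Lambda$ and $\Lambda E\Lambda$ are bounded. In particular, $q(A^+)-q(A^-)\in\II$. Take $\psi\in C_0^\infty(-3,3)$ equal to $1$ on $[-2,2]$. Then
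$$
g(A^-)E=g(A^-)(\psi(A^+)-\psi(A^-))E\in S_1.
$$
So $g(A^-)E$, its adjoint and $Eg(A^-)E$ belong to $\II$. Hence $C_1-C^-\in\II$.

2. The operator $C_1$ commutes with $E$, and $C_1E=A^+E$. For $f\in C_0^\infty(-2,2)$,
$$
f(C_1)E^\perp=f(C_1)-f(A^+)=(f(C_1)-f(C^-))+(f(A^-)-f(A^+))
$$
is compact. So the projection $F=E_{C_1}([-1,1])E^\perp$ has finite rank. If $C_1v=\mu v$ with $\abs\mu\leq1$, then $(b(A^-)-\mu)v=(C^--C_1)v\in\Dom A^-$. Since $\abs{b(x)-\mu}\geq1$ for $\abs x\geq2$, we get $v\in\Dom A^-$. Thus $F\in\II$.

Put $C^+=C_1+3F$. It agrees with $A^+$ on $\Ran E$, and its part in $\Ran E^\perp$ has no spectrum in $(-1,1)$. This gives \eqref{b4}.
\end{proof}

Given a model and a switch function $\theta$, we set
$$
C(t)=C^-+\theta(t)V,\qquad V=C^+-C^-.
$$
Pushnitski's theorem applies to this family. We always take Krein's function for $\xi(\cdot;C^+,C^-)$. The operator $M$ and the class $\BB_0$ continue to refer to $A^-$.

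\begin{lemma}\label{l.b6}
Let $w\in C_0^\infty(-1,1)$. Then $w(\DD_C)\in\BB_0$, $M^{-1}[p,w(\DD_C)]M^{-1}\in S_1$, and $w(\DD_C)^{(r)}\to w(\DD_{A^\pm})$ strongly as $r\to\pm\infty$.
\end{lemma}

\begin{proof}
The matrix $w(\sigma_1x+\sigma_2y)$ vanishes for $\abs x\geq1$. So \eqref{b4} gives $w(\DD_{C^\pm})=w(\DD_{A^\pm})\in\BB_0$. Let $R$ and $R_-$ be the resolvents of $\DD_C$ and $\DD_{C^-}$ at $z$, and write $\sigma_1\theta V=\Lambda^{-1}W\Lambda^{-1}$ with a bounded multiplication operator $W$. Then
$$
M(R-R_-)M=X(W\Lambda^{-1}R\Lambda^{-1}W-W)X,\qquad X=R_-+ipR_-\Lambda^{-1},
$$
because $R_-$ commutes with $\Lambda$ and $p$. After conjugation by $e^{iyt}$, every $y$-derivative of the right side is bounded by a power of $\abs{\IM z}^{-1}$ for bounded $z$. By \eqref{b1}, $w(\DD_C)-w(\DD_{C^-})\in\BB_0$.

The other two claims are proved as in Lemma~\ref{l.b2}. Indeed, $\wt H_C$, $H_C$ are locally comparable by Pushnitski's theorem, and the products of $D_C$ or $D_C^*$ with $M^{-1}$ are bounded.
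\end{proof}

\begin{lemma}\label{l.b7}
Assume \eqref{a1} and \eqref{a4}, and let $A^+$, $A^-$ be locally comparable. Then there is a unique spectral shift function normalised along $A$. For every model and every switch function $h$ with $\supp h'\subset(-1,1)$,
\begin{equation}
\xi(s;A^+,A^-)=\xi(s;C^+,C^-)+m\ \text{ a.e.\ on }(-1,1),\qquad m=\wind(U_AU_C^*)\in\Z.
\label{b5}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{b4}, $\xi(\cdot;C^+,C^-)$ satisfies the trace formula for $A^+$, $A^-$ for all $f\in C_0^\infty(-1,1)$. Also $U_A(\pm\infty)=U_C(\pm\infty)$, so $U_AU_C^*$ is a loop in $\UU_\infty$. Its winding number $m$ does not depend on $h$, since the admissible $h$ form a convex set. By additivity and \eqref{a6},
$$
\wind\bigl(U_A(\cdot)U_A(-\infty)^*\bigr)=m+\int\xi(s;C^+,C^-)h'(s)\,ds.
$$
So the right side of \eqref{b5} is the only function on $(-1,1)$ which satisfies \eqref{a3} and \eqref{a5} for $f$ and $h'$ supported in this interval. Applying Lemma~\ref{l.b5} and this argument to $A_\kk$, we get a unique such function on every interval $(-\kk,\kk)$. By uniqueness, these functions are restrictions of one function on $\R$.
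\end{proof}

\subsection{Proof of Theorem~\ref{thm.a1}}
Let $\Sigma_1$, $\Sigma_0$ be self-adjoint unitary operators such that $Z=\frac12(\Sigma_1-\Sigma_0)$ is compact. We put
$$
\iindex(\Sigma_1,\Sigma_0)=\dim\Ker(Z-I)-\dim\Ker(Z+I).
$$
This is the index of the pair of projections $\frac12(I+\Sigma_1)$, $\frac12(I+\Sigma_0)$. It is constant along norm continuous families of such pairs, and it equals $\Tr Z$ if $Z\in S_1$; see \cite{ASS}. We need the following substitute for the last property. In it, $Z_{11}$ and $Z_{22}$ are the diagonal entries of $Z$, which are operators in $L^2(\R;\H)$.

\begin{proposition}\label{p1}
Let $\Sigma_1,\Sigma_0\in\sigma_3+\BB_0$ be self-adjoint and unitary, and let $Z=\frac12(\Sigma_1-\Sigma_0)$. Suppose that $M^{-1}[p,Z]M^{-1}\in S_1$, that $Z^{(r)}\to0$ weakly as $r\to\pm\infty$, and that $Z_{11}+Z_{22}\in S_1$. Then $Z$ is compact and
$$
\Tr(Z_{11}+Z_{22})=\iindex(\Sigma_1,\Sigma_0).
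$$
\end{proposition}

Let $\beta:[0,\infty)\to[0,\pi]$ be smooth and non-increasing, equal to $\pi$ near $0$, and supported in $[0,1)$. Put
\begin{equation}
u(x)=e^{i\sign(x)\beta(x^2)},\qquad\f=\sin^2(\beta/2),\qquad\Sigma_A=\sigma_3u(\DD_A).
\label{b6}
\end{equation}
Then $u-1\in C_0^\infty(-1,1)$ and $u(-x)=\overline{u(x)}$. Since $\sigma_3$ anticommutes with $\DD_A$, the operator $\Sigma_A$ is self-adjoint and unitary. The even part of $u$ is $1-2\f(x^2)$, and therefore
\begin{equation}
\tfrac12\bigl((\Sigma_A)_{11}+(\Sigma_A)_{22}\bigr)=\f(\wt H)-\f(H).
\label{b7}
\end{equation}
Under the hypotheses of Theorem~\ref{thm.a1}, Lemmas~\ref{l.b2} and~\ref{l.b6} and formula \eqref{b7} show that Proposition~\ref{p1} applies to $\Sigma_A$, $\Sigma_C$. So $\Sigma_A-\Sigma_C$ is compact and \eqref{a10} holds.

\begin{proposition}\label{p2}
For each $\beta$ there is $\delta>0$ with the following property. Let $A$ satisfy the hypotheses of Theorem~\ref{thm.a1}, and let $C$ be a model family for which $m=0$ in \eqref{b5}. If $A$ and $C$ are $\delta$-slow, then $\iindex(\Sigma_A,\Sigma_C)=0$.
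\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm.a1}]
1. Lemmas~\ref{l.b4} and~\ref{l.b7} give \eqref{a4} and the normalised function. As this function is locally integrable, the integral in \eqref{a2} converges absolutely for a.e.\ $\lambda$ by Fubini's theorem.

Fix one function $\beta_0$ as above, and take $\delta$ from Proposition~\ref{p2}. Since $A_\kk$ is $\delta$-slow for all large $\kk$, it suffices to prove \eqref{a2} on $(0,1)$ for $\delta$-slow families.

2. Choose a model. We may assume that $m=0$. Otherwise, add to $\H$ a summand $\C^{\abs m}$, and put $A(t)=2I$ and $C^\pm=\pm2\sign(m)I$ on it. This changes neither the hypotheses, nor the slowness of $A$, nor the two functions in \eqref{a2}. It adds $m$ to $\xi(\cdot;C^+,C^-)$ on $(-1,1)$, and so makes the integer in \eqref{b5} zero. By \eqref{b5}, this integer does not depend on $\theta$. Choose $\theta$ with $\sup\abs{\theta'}$ so small that $C$ is $\delta$-slow.

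3. By \eqref{a10} and \eqref{a3}, for every $\beta$ we have
$$
\int_0^1\bigl(\xi(\lambda;\wt H,H)-\xi(\lambda;\wt H_C,H_C)\bigr)\f'(\lambda)\,d\lambda=\iindex(\Sigma_A,\Sigma_C).
$$
The left side is continuous along the segment from $\beta_0$ to $\beta$. The right side is an integer, and it vanishes for $\beta_0$ by Proposition~\ref{p2}. So the integral vanishes for all $\beta$.

Now let $\beta$ descend from $\pi$ to $0$, with a fixed profile, on an interval shrinking to a point of $(0,1)$. Then $-\f'$ is an approximate identity. We obtain $\xi(\cdot;\wt H,H)=\xi(\cdot;\wt H_C,H_C)$ a.e.\ on $(0,1)$. Together with \eqref{b5} and Pushnitski's theorem for $C$, this gives \eqref{a2} on $(0,1)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cr.a2}}
Let $Z_\pm=w(\DD_A)-w(\DD_{A^\pm})$, where $w\in C_0^\infty(\R)$. By Lemmas~\ref{l.b2} and~\ref{l.b3}, $\rho M^{-1}Z_\pm M^{-1}\rho\in S_1$. Let $\chi$ be a scalar function of norm one in $L^2(\R)$ whose Fourier transform is in $C_0^\infty(\R)$, and put $(\iota v)(t)=\chi(t)v$. As $\Lambda$ is bounded, so are $\rho^{-1}M\iota$ and $\iota^*M\rho^{-1}$. Hence $\iota^*(Z_--Z_+)\iota\in S_1$. If $w(x)=x$ on a large enough interval, this operator equals
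$$
\iota^*(\DD_{A^+}-\DD_{A^-})\iota=\sigma_1(A^+-A^-).
$$
So $A^+-A^-\in S_1$, and Theorem~\ref{thm.a1} applies. By \eqref{a4}, the operators $A(t)-A^-$ are compact. The linear homotopy from $A(t)$ to $A^-+\theta(t)(A^+-A^-)$ therefore preserves the right side of \eqref{a5}. By \eqref{a6}, the normalised function is Krein's function. \qed

\subsection{Proof of Corollary~\ref{cr.a3}}
Use \eqref{a3} and \eqref{a2}, and substitute $\lambda=x^2+y^2$:
$$
\Tr\bigl(\f(\tau H)-\f(\tau\wt H)\bigr)=-\frac\tau\pi\int_{\R^2}\xi(x;A^+,A^-)\f'(\tau(x^2+y^2))\,dx\,dy.
$$
The function $-\frac\tau\pi\f'(\tau(x^2+y^2))$ has integral $\frac12$ over each of the half-planes $\pm x>0$. This gives \eqref{a7}.

Next, Krein's theorem for the pair $e^{-\tau_0\wt H}$, $e^{-\tau_0H}$ shows that $\xi(\lambda;\wt H,H)e^{-\tau_0\lambda}$ is integrable and that \eqref{a3} holds for $f(\lambda)=e^{-\tau\lambda}$, $\tau\geq3\tau_0$. The contribution of $\lambda>1$ tends to zero as $\tau\to\infty$. The contribution of $\lambda<1$ is the above integral over the unit disc, with a Gaussian kernel, and it has the same limit as before.

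If $A^\pm$ are invertible, choose $w\in C_0^\infty(\R)$ with $w(0)=1$ and $w(\DD_{A^\pm})=0$. By Lemmas~\ref{l.b2} and~\ref{l.b3}, $w(\DD_A)$ is compact. So $D_A$ is Fredholm, and the trace in \eqref{a7} equals $\iindex D_A$ for large $\tau$. By \eqref{a3}, $\xi(\cdot;A^+,A^-)$ is constant near zero. \qed

\section{Index argument}\label{sec.c}

\subsection{Proof of Proposition~\ref{p1}}
1. By Lemma~\ref{l.b3}, $Z$ is compact and $\nu_Z(r)\to0$ as $r\to\pm\infty$. Put
$$
Y=\tfrac12(\Sigma_1+\Sigma_0)=\sigma_3+M^{-1}NM^{-1},\qquad N\in\BB.
$$
As in \cite{ASS}, $Y^2+Z^2=I$ and $YZ=-ZY$. Thus $Y$ is Fredholm. The projection $\Pi$ onto $\Ker Y=\Ker(Z^2-I)$ has finite rank, and $\Tr(Z\Pi)=\iindex(\Sigma_1,\Sigma_0)$. Both $\Pi$ and $G=(Y+\Pi)^{-1}-\Pi$ belong to $\BB$. Since $GY=YG=I-\Pi$, we have
\begin{equation}
Z-Z\Pi=\tfrac12(ZGY-YZG).
\label{c1}
\end{equation}
The equation $Y\Pi=0$ shows that $\Pi\in M^{-1}\BB$. The equation $YG=I-\Pi$ then shows that $G\in\sigma_3+M^{-1}\BB$. Consequently $GM^{-1}=M^{-1}G_1$ with $G_1\in\BB$.

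2. Let $Z_1=M^{-1}ZM^{-1}$. For operators of the form $X=\rho_rX'\rho_r$ with $X'$ bounded, define
$$
\ell(X)=\Tr(\rho_rZ_1\rho_rX').
$$
The functions $\rho_r/\rho_s$ are bounded. So neither this class of operators nor the value $\ell(X)$ depends on $r$, and
\begin{equation}
\abs{\ell(X)}\leq\nu_Z(r)\norm{\rho_r^{-1}X\rho_r^{-1}}\quad\text{for all }r.
\label{c2}
\end{equation}
If in addition $X\in S_1$, then $\ell(X)=\Tr(Z_1X)$. Here we use that $\Tr(T_1T_2)=\Tr(T_2T_1)$ for bounded operators whenever both products are of trace class \cite[Corollary 3.8]{Simon}.

3. Let $P_n\to I$ be finite rank orthogonal projections in $\H$ which commute with $\Lambda$, and put $e_n=P_n(1+p^2/n^2)^{-1}$. Then $e_n$ commutes with $M$ and $\sigma_3$, and $e_n\to I$ strongly. Also $\chi e_n\in S_1$ for every scalar $\chi\in C_0^\infty(\R)$. From $[M,\chi]=\chi'$ we get
$$
[Y,\chi e_n]=M^{-1}X_nM^{-1},\qquad
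X_n=N(\chi-M^{-1}\chi')e_n-(\chi+\chi'M^{-1})e_nN\in S_1.
$$
The operator $G_1X_n$ is a sum of four terms $T_1\psi e_nT_2$, where $T_1,T_2\in\BB$ and $\psi$ is $\chi$ or $\chi'$. For each of them,
$$
\rho^{-1}T_1\psi e_nT_2\rho^{-1}=(\rho^{-1}T_1\rho)(\rho^{-2}\psi)(\rho e_n\rho^{-1})(\rho T_2\rho^{-1}).
$$
All four factors are bounded, and $\rho e_n\rho^{-1}=e_n+\rho[e_n,t]\to I$ strongly. Multiply \eqref{c1} by $\chi e_n$ and take the trace:
$$
\Tr\bigl(\chi e_n(Z_{11}+Z_{22})\bigr)-\Tr(\chi e_nZ\Pi)=\tfrac12\Tr\bigl(ZG[Y,\chi e_n]\bigr)=\tfrac12\ell(G_1X_n).
$$
Letting $n\to\infty$, we obtain
\begin{equation}
\Tr\bigl(\chi(Z_{11}+Z_{22})\bigr)-\Tr(\chi Z\Pi)=\tfrac12\ell(G_1X[\chi]),
\label{c3}
\end{equation}
where $X[\chi]=[N,\chi]-NM^{-1}\chi'-\chi'M^{-1}N$.

4. Let $\vartheta$ be a switch function with $\supp\vartheta'\subset[0,1]$, and let $\vartheta_r(t)=\vartheta(t-r)$, $r\in\Z$. We claim that
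\begin{equation}
\sup_r\norm{\rho_r^{-1}G_1X[\vartheta_r]\rho_r^{-1}}<\infty.
\label{c4}
\end{equation}
By \eqref{b3}, the factor $G_1$ may be ignored. The terms containing $\vartheta_r'$ are estimated by factorising as in step 3. The block $\one_j[N,\vartheta_r]\one_k$ vanishes unless $\min(j,k)\leq r\leq\max(j,k)$, and in that case $\abs{j-r}$ and $\abs{k-r}$ are at most $\abs{j-k}$. So \eqref{b3} gives
$$
\norm{\one_j\rho_r^{-1}[N,\vartheta_r]\rho_r^{-1}\one_k}\leq c(1+\abs{j-k})^{-2}
$$
uniformly in $r$. Schur's test yields \eqref{c4}.

Finally, take $\chi=\vartheta_{-r}-\vartheta_r$ in \eqref{c3} and let $r\to\infty$. By \eqref{c2} and \eqref{c4}, the right side is $O(\nu_Z(-r)+\nu_Z(r))$ and tends to zero. The left side tends to $\Tr(Z_{11}+Z_{22})-\Tr(Z\Pi)$. \qed

\subsection{Proof of Proposition~\ref{p2}}
1. Choose $a<1$ with $\supp(u-1)\subset[-a,a]$. Fix a non-decreasing switch function $h$ with $\supp h'\subset(-1,1)$ and $h'>0$ on $[-a,a]$. The smooth matrix function $\sigma_3u(\sigma_1x+\sigma_2y)$ equals $\sigma_3$ for $x^2+y^2\geq a^2$. Hence
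$$
\sigma_3u(\sigma_1x+\sigma_2y)=\Phi(e^{2\pi ih(x)},y),
$$
where $\Phi$ is a smooth function on $\T\times\R$ whose values are self-adjoint unitary matrices, and $\Phi-\sigma_3$ has compact support. Expand
$$
\Phi(\omega,y)=\sigma_3+\sum_{n\in\Z}\omega^nk_n(y),\qquad k_n(y)=\int\hat k_n(s)e^{isy}ds.
$$
Then $\sum_n\int(1+\abs n+\abs s)\norm{\hat k_n(s)}ds<\infty$. For a norm continuous family of unitary operators $U(t)$, $t\in\overline\R$, put
$$
T(U)=\sigma_3+\sum_nU^nk_n(p).
$$
This operator depends continuously on $U$ in the supremum norm. If $U_1(t)-U_0(t)$ is compact for all $t$ and vanishes at $\pm\infty$, then each $(U_1^n-U_0^n)k_n(p)$ is compact, and so is $T(U_1)-T(U_0)$.

2. All constants in this step depend only on $\beta$, $h$ and $\zeta$. By \eqref{b1} and the resolvent identity, there is $c_0>0$ such that $U=U_A$ and $U=U_C$ satisfy
\begin{equation}
\norm{U(t)-U(s)}\leq c_0\delta\quad\text{for }\abs{t-s}\leq1/\delta.
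\label{c5}
\end{equation}
Let $U$ be any family satisfying \eqref{c5}. Put $U_\oplus=\bigoplus_jU(t_j)$ and $\Phi_\oplus=\bigoplus_j\Phi(U(t_j),p)$. The operator $\Phi_\oplus$ is self-adjoint and unitary. We have
$$
\norm{U_\oplus^nJ-JU^n}\leq c_0\delta\abs n,\qquad\norm{e^{isp}J-Je^{isp}}\leq c\delta\abs s.
$$
Hence $\Phi_\oplus J=JT(U)+O(\delta)$. It follows that $T(U)=J^*\Phi_\oplus J+O(\delta)$ and $T(U)^*T(U)=I+O(\delta)$. Thus the self-adjoint operator $\RE T(U)=\frac12(T(U)+T(U)^*)$ satisfies $(\RE T(U))^2=I+O(\delta)$.

For $U=U_A$ we have $\Phi_\oplus=\sigma_3u(\DD_\oplus)$. So Lemma~\ref{l.b1} gives $\Sigma_A=\RE T(U_A)+O(\delta)$, and likewise $\Sigma_C=\RE T(U_C)+O(\delta)$. We fix $\delta$ so small that the last three error terms have norm less than one.

3. Consider pairs $(T_1,T_0)$ of bounded invertible self-adjoint operators with compact difference. The number $\iindex(\sign T_1,\sign T_0)$ is constant along norm continuous families of such pairs. We deform $(\Sigma_A,\Sigma_C)$ within this class to a pair with equal entries.

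Since $m=0$, there is a homotopy $W_s$, $s\in[0,1]$, of loops in $\UU_\infty$ based at $I$, with $W_0=U_AU_C^*$ and $W_1=I$. Put $U_s=W_sU_C$. The map $(s,t)\mapsto U_s(t)$ is continuous on the compact set $[0,1]\times\overline\R$. So for some $\e_0\in(0,1]$ all the families $U_s(\e_0\,\cdot)$ satisfy \eqref{c5}.

First move linearly from $(\Sigma_A,\Sigma_C)$ to $(\RE T(U_A),\RE T(U_C))$. Next, pass through the pairs
$$
\bigl(\RE T(U_A(\e\,\cdot)),\ \RE T(U_C(\e\,\cdot))\bigr),\qquad1\geq\e\geq\e_0.
$$
Finally, pass through the pairs
$$
\bigl(\RE T(U_s(\e_0\,\cdot)),\ \RE T(U_C(\e_0\,\cdot))\bigr),\qquad0\leq s\leq1.
$$
By step 1, these deformations are norm continuous and the differences are compact. By step 2, all the operators are invertible. At $s=1$ the two entries coincide. \qed

\section{A sufficient condition and two counterexamples}\label{sec.d}

\subsection{The Birman--Solomyak formula}

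\begin{lemma}\label{l.d1}
Assume \eqref{a1}. Suppose that $\norm{A'(t)\Lambda^{-1}}$ is locally integrable and that for every bounded interval $\Delta$
\begin{equation}
\int_{-\infty}^\infty\norm{\Lambda^{-1}A'(t)E_{A(t)}(\Delta)}_{S_1}dt<\infty.
\label{d1}
\end{equation}
Then $A(t)$, $A^-$ are locally comparable for all $t\in\overline\R$. The spectral shift function normalised along $A$ satisfies
$$
\int\xi(s;A^+,A^-)f(s)\,ds=\int\tr\bigl(E_{A(t)}(\Delta)A'(t)f(A(t))\bigr)dt,\qquad f\in C_0^\infty(\Delta).
$$
\end{lemma}

\begin{proof}
We omit the argument $t$. Write $f=f_1f_2$ with $f_1,f_2\in C_0^\infty(\Delta)$. By \eqref{b1}, $f(A)$ is the integral of its strong derivative $f_1(A)'f_2(A)+f_1(A)f_2(A)'$, where
$$
f_j(A)'=-\int(A-z)^{-1}A'(A-z)^{-1}d\mu_{f_j}(z).
$$
In each of the two terms, $A'$ has a resolvent on one side and a factor $E_A(\Delta)$ on the other. By \eqref{d1}, $f(A)'$ is integrable in the trace norm. This gives local comparability, and hence also \eqref{a4}. So Lemma~\ref{l.b7} applies.

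For bounded continuous $g$, the same formulas and the cyclicity of the trace give
$$
\tr\bigl(g(A)f(A)'\bigr)=\tr\bigl(E_A(\Delta)A'g(A)f'(A)\bigr).
$$
Take $f=e^{2\pi ih}-1$ and $g=e^{-2\pi ih}$, where $\supp h'\subset\Delta$. The right side of \eqref{a5} becomes
$$
\frac1{2\pi i}\int\tr(U_A^*U_A')\,dt=\int\tr\bigl(E_A(\Delta)A'h'(A)\bigr)dt.
$$
The derivatives of such switch functions span $C_0^\infty(\Delta)$.
\end{proof}

Under the hypotheses of \cite{FK}, the operators $\langle A^-\rangle^\alpha E_{A(t)}(\Delta)$ are uniformly bounded, so \eqref{d1} holds. It is also proved there that $e^{-\tau\wt H}-e^{-\tau H}\in S_1$. Thus Theorem~\ref{thm.a1} applies to those families.

\subsection{Proof of Theorem~\ref{thm.a4}}
Fix $a>0$. Let $c$ be an upper bound for $\norm{M(\DD_A+i)^{-1}}$ and for all the norms $\norm{\Lambda(A(t)+i)^{-1}}$. Fix an integer $n\geq2c(a+3)$, and put
$$
E=E_{A^-}((-n,n)),\qquad Q=I-E,\qquad K(t)=(A(t)-A^-)E=\int_{-\infty}^tA'(s)E\,ds.
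$$
Then $\norm{\Lambda^{-1}Q}\leq1/n$, $\norm{M^{-1}Q}\leq1/n$, $\sup_t\norm{K(t)}_{S_1}<\infty$, and
$$
[A,Q]=K^*-K=K^*Q-QK.
$$
Let $\norm X_{q,l}$ be the $\ell^q$ norm of the first $l$ singular values of a bounded operator $X$. This symmetric norm is always finite, and it increases to $\norm X_{S_q}\in[0,\infty]$ as $l\to\infty$.

1. Let $P_t=E_{A(t)}([-a,a])$ and $X=QP_t$. Then
$$
(A(t)+i)X=X(A(t)+i)P_t+(K(t)^*-K(t))P_t.
$$
Hence
$$
\norm{\Lambda X}_{1,l}\leq c(a+1)\norm X_{1,l}+2c\norm{K(t)}_{S_1}\leq\tfrac12\norm{\Lambda X}_{1,l}+2c\norm{K(t)}_{S_1}.
$$
So $\sup_t\norm{\Lambda QP_t}_{S_1}<\infty$. By \eqref{a8}, $A'P_t=A'EP_t+(A'\Lambda^{-1})\Lambda QP_t$ is integrable in the trace norm. Lemma~\ref{l.d1} now gives \eqref{a9} and the local comparability of $A^+$, $A^-$.

2. Let $P=E_{\DD_A}([-a,a])$. We claim that
\begin{equation}
\sup_r\norm{M\rho_r^2QP}_{S_1}<\infty.
\label{d2}
\end{equation}
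All bounds in this step are uniform in $r$. For $X=\rho_r^kQP$, $k=1,2$, we have
$$
(\DD_A+i)X=X(\DD_A+i)P+ik\sigma_2\rho_rX+\sigma_1\rho_r^k(K^*-K)P.
$$
Absorbing the first two terms as in step 1, we get
\begin{equation}
\norm{M\rho_r^kQP}_{S_q}\leq2c\norm{\rho_r^k(K^*-K)P}_{S_q},\qquad q=1,2.
\label{d3}
\end{equation}
Put $R_0=(\sigma_2p+i)^{-1}$. The operators $R_0^{-1}M^{-1}$ and $R_0^{-1}P$ are bounded. The operators $\rho_rKR_0$ and $\rho_rK^*R_0$ have square integrable $S_2$-valued kernels, so they lie in $S_2$. By \eqref{d3}, $M\rho_rQP\in S_2$. It follows that
$$
\rho_r^2K^*QP=(\rho_rK^*M^{-1})(M\rho_rQP)\in S_1.
$$
By \eqref{d3} again, \eqref{d2} will follow once we show that $\rho_r^2KP=\rho_r^2KEP\in S_1$. We have
$$
R_0^{-1}EP=\bigl(E(\DD_A+i)P-\sigma_1A^-EP\bigr)-\sigma_1K^*P.
$$
Since $pP$ is bounded, the expression in brackets has the form $R_0T$ with $T$ bounded. Thus
$$
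\rho_r^2KP=\rho_r^2KR_0^2T-\rho_r^2KR_0\sigma_1K^*P.
$$
The operator $\rho_r^2R_0^2$ is of trace class in $L^2(\R;\C^2)$ by \cite[Theorem 4.5]{Simon}. So the first term is in $S_1$, because
$$
\rho_r^2KR_0^2=\int\one_{(s,\infty)}\cdot\bigl(\rho_r^2R_0^2\otimes A'(s)E\bigr)ds.
$$
For the second term, write $\rho_rR_0=R_0T_r\rho_r$, where $T_r=I+i\sigma_2\rho_r^2R_0\rho_r^{-1}$ is bounded by \eqref{b3}. Then
$$
\rho_r^2KR_0\sigma_1K^*P=(\rho_rKR_0)T_r\sigma_1(\rho_rK^*P)\in S_1.
$$
This proves \eqref{d2}.

3. Put $\gamma_tv=(M^{-1}v)(t)$. For $v\in\Dom M$ we have $\norm{\Lambda^{1/2}v(t)}^2\leq2\norm{\Lambda v}\norm{v'}\leq\norm{Mv}^2$, so $\norm{\Lambda^{1/2}\gamma_t}\leq1$. By symmetry and interpolation, $\norm{\Lambda^{-1/2}A'\Lambda^{-1/2}}\leq\norm{A'\Lambda^{-1}}$. Hence
$$
\Gamma=\int(\Lambda^{1/2}\gamma_t)^*\,\Lambda^{-1/2}A'(t)\Lambda^{-1/2}\,(\Lambda^{1/2}\gamma_t)\,dt
$$
is a bounded operator. Integration by parts gives $\norm{D_A^*v}^2-\norm{D_Av}^2=2(\Gamma Mv,Mv)$ for $v\in C_0^\infty(\R;\Dom A^-)$, and by continuity for all $v\in\Dom M$. For the resolvents $R(z)$, $\wt R(z)$ of $H$, $\wt H$, this means that
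\begin{equation}
R(z)-\wt R(z)=2(M\wt R(\bar z))^*\Gamma MR(z)=2(MR(\bar z))^*\Gamma M\wt R(z).
\label{d4}
\end{equation}
Since $\rho_t(t)^2=-1$, we have $\gamma_tMP=E\gamma_tMP-\gamma_tM\rho_t^2QP$. Therefore
$$
\norm{\Gamma MP}_{S_1}\leq\norm{MP}\int2\norm{A'E}_{S_1}dt+\sup_r\norm{M\rho_r^2QP}_{S_1}\int\norm{A'\Lambda^{-1}}dt<\infty.
$$

4. Recall that $P=E_H([0,a^2])\oplus E_{\wt H}([0,a^2])$ and that $a$ is arbitrary. For real $\psi\in C_0^\infty(\R)$, put $d_\psi=\psi(\wt H)-\psi(H)$. By step 3, \eqref{d4} and \eqref{b1}, the operators $d_\psi E_H([0,a^2])$ and $d_\psi E_{\wt H}([0,a^2])$ are of trace class, and so are their adjoints. Choose a real $\psi_1\in C_0^\infty(\R)$ equal to $1$ on $\supp\psi$. Then
$$
d_\psi=d_\psi\psi_1(H)+\psi(\wt H)d_{\psi_1}\in S_1.
$$
So $\wt H$, $H$ are locally comparable. \qed

\subsection{Proof of Theorem~\ref{thm.a5}}
1. Let $\H=\ell^2\oplus\ell^2$ and $A^-=F\oplus L$, where $F$ is bounded and self-adjoint and $L\geq I$ is diagonal. For a bounded operator $b$ in $\ell^2$, put
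$$
\Omega_b=\begin{pmatrix}0&-b^*\\b&0\end{pmatrix}.
$$
Both examples have the form $A(t)=U(t)A^-U(t)^*$, where $U(t)$ is unitary, norm smooth, and equal to $I$ near $-\infty$. In both, $\Omega=U^*U'$ is a finite sum of terms $\psi(t)\Omega_b$ with real $\psi\in C_0^\infty(\R)$ and $L^{-1/2}b\in S_1$.

Put $\DD_s=\DD_{A^-}-is\sigma_2\Omega$ for $s\in[0,1]$. Then $U^*\DD_AU=\DD_1$ is a bounded self-adjoint perturbation of $\DD_{A^-}$. This proves the statement about domains and adjoints. The function $\Lambda^{-1/2}\Omega(t)\Lambda^{-1/2}$ is integrable in the trace norm. So, with $\gamma_t$ as above,
$$
(M^*)^{-1}\Omega M^{-1}=\int\gamma_t^*\Omega(t)\gamma_t\,dt\in S_1.
$$
Hence the resolvents of $\DD_s$ and $\DD_0$ differ by a trace class operator. As $D_{A^-}$ is normal, it follows that $(\wt H+1)^{-1}-(H+1)^{-1}\in S_1$.

Let $u$ and $\f$ be as in \eqref{b6}, where now $\beta$ may have any compact support. The operators $\sigma_3u(\DD_s)$ are self-adjoint, unitary and norm continuous in $s$, and they differ from each other by trace class operators. The index of the pair of endpoints is therefore zero, and so is the trace of their difference. By \eqref{b7}, $\Tr(\f(\wt H)-\f(H))=0$ for all $\beta$. Thus $\xi(\cdot;\wt H,H)=0$.

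2. For (i), take $\ell^2=\ell^2(\Z)$ with the standard basis $e_n$. Put $Le_n=2^{\abs n}e_n$ and $Se_n=e_{n-1}$. Let $Fe_n=e_n$ for $n\geq0$ and $Fe_n=-e_n$ for $n<0$. With a switch function $\vartheta$ such that $\supp\vartheta'\subset[0,1]$, set
$$
U(t)=\exp\bigl(\tfrac\pi2\vartheta(t)\Omega_I\bigr)\exp\bigl(\tfrac\pi2\vartheta(t-1)\Omega_S\bigr).
$$
Step 1 applies, since $L^{-1/2}\in S_1$. We have $U(+\infty)=\Omega_I\Omega_S=-(S\oplus S^*)$, so
$$
A^+=SFS^*\oplus S^*LS.
$$
The diagonal operators $SFS^*$ and $F$ differ in one entry only, which changes from $-1$ to $1$. Also $L^{-1}\in S_1$. So the resolvents of $A^\pm$ differ by a trace class operator, and
$$
\tr(f(A^+)-f(A^-))=f(1)-f(-1),\qquad f\in C_0^\infty(\R).
$$
Thus $\xi(\cdot;A^+,A^-)$ is the indicator function of $(-1,1)$ plus a constant $c$. For $\lambda>1$ the right side of \eqref{a2} equals $c+\frac2\pi\arcsin\lambda^{-1/2}$. This is not constant, whereas the left side is.

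3. For (ii), take $\ell^2=\ell^2(\mathbb N)$, $F=0$, $Le_n=ne_n$ for $n\geq1$, and $U(t)=\exp(\vartheta(t)\Omega_{L^{-1}})$. The operator $\Omega_{L^{-1}}$ maps $\H$ boundedly into $\Dom A^-$, so \eqref{a1} holds. Since $L^{-3/2}\in S_1$, step 1 shows that $\wt H$, $H$ are locally comparable. Let $f\in C_0^\infty(-1,1)$ and $f(0)=1$. Then $f(A^+)-f(A^-)$ is an orthogonal sum of differences of rank one projections at the angles $1/n$. Its singular values $\sin(1/n)$ are not summable. \qed

\medskip
In the last example, replace $\vartheta$ by a real function in $C_0^\infty(\R)$ with $\vartheta(0)=1$. The resulting family satisfies all the hypotheses of Theorem~\ref{thm.a1}, although $A(0)$ and $A^-$ are not locally comparable. By Lemma~\ref{l.d1}, it violates even the weak condition \eqref{d1}.

\begin{thebibliography}{99}

\bibitem{ASS} J.~Avron, R.~Seiler, B.~Simon, \emph{The index of a pair of projections}, J. Funct. Anal. \textbf{120} (1994), 220--237.

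\bibitem{AW} S.~Azzali, C.~Wahl, \emph{Spectral flow, index and the signature operator}, J. Topol. Anal. \textbf{3} (2011), 37--67.

\bibitem{BS} M.~Sh.~Birman, M.~Z.~Solomyak, \emph{Remarks on the spectral shift function}, J. Soviet Math. \textbf{3} (1975), 408--419.

\bibitem{BGGSS} D.~Boll\'e, F.~Gesztesy, H.~Grosse, W.~Schweiger, B.~Simon, \emph{Witten index, axial anomaly, and Krein's spectral shift function in supersymmetric quantum mechanics}, J. Math. Phys. \textbf{28} (1987), 1512--1525.

\bibitem{Callias} C.~Callias, \emph{Axial anomalies and index theorems on open spaces}, Comm. Math. Phys. \textbf{62} (1978), 213--234.

\bibitem{CGPST} A.~Carey, F.~Gesztesy, D.~Potapov, F.~Sukochev, Y.~Tomilov, \emph{On the Witten index in terms of spectral shift functions}, J. Anal. Math. \textbf{132} (2017), 1--61.

\bibitem{CLPS} A.~Carey, G.~Levitina, D.~Potapov, F.~Sukochev, \emph{The Witten index and the spectral shift function}, Rev. Math. Phys. \textbf{34} (2022); arXiv:2101.06812.

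\bibitem{CM} A.~Connes, H.~Moscovici, \emph{Cyclic cohomology, the Novikov conjecture and hyperbolic groups}, Topology \textbf{29} (1990), 345--388.

\bibitem{Davies} E.~B.~Davies, \emph{Spectral theory and differential operators}, Cambridge University Press, 1995.

\bibitem{FK} O.~F\"urst, J.~Kevo, \emph{Trace, Witten index, and generalized spectral flow for Robbin--Salamon-type operators with unbounded perturbations}, preprint (2026), arXiv:2612.13868.

\bibitem{GLMST} F.~Gesztesy, Y.~Latushkin, K.~A.~Makarov, F.~Sukochev, Y.~Tomilov, \emph{The index formula and the spectral shift function for relatively trace class perturbations}, Adv. Math. \textbf{227} (2011), 319--420.

\bibitem{GS} F.~Gesztesy, B.~Simon, \emph{Topological invariance of the Witten index}, J. Funct. Anal. \textbf{79} (1988), 91--102.

\bibitem{KL} P.~Kirk, M.~Lesch, \emph{The $\eta$-invariant, Maslov index, and spectral flow for Dirac-type operators on manifolds with boundary}, Forum Math. \textbf{16} (2004), 553--629.

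\bibitem{Loring} T.~A.~Loring, \emph{$K$-theory and asymptotically commuting matrices}, Canad. J. Math. \textbf{40} (1988), 197--216.

\bibitem{Palais} R.~S.~Palais, \emph{On the homotopy type of certain groups of operators}, Topology \textbf{3} (1965), 271--279.

\bibitem{Pu01} A.~Pushnitski, \emph{The spectral shift function and the invariance principle}, J. Funct. Anal. \textbf{183} (2001), 269--320.

\bibitem{Pu08} A.~Pushnitski, \emph{The spectral flow, the Fredholm index, and the spectral shift function}, in: Spectral theory of differential operators, Amer. Math. Soc. Transl. Ser. 2, \textbf{225} (2008), 141--155.

\bibitem{RS} J.~Robbin, D.~Salamon, \emph{The spectral flow and the Maslov index}, Bull. London Math. Soc. \textbf{27} (1995), 1--33.

\bibitem{Simon} B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Wahl} C.~Wahl, \emph{Spectral flow and winding number in von Neumann algebras}, J. Inst. Math. Jussieu \textbf{7} (2008), 589--619.

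\bibitem{Yafaev} D.~R.~Yafaev, \emph{Mathematical scattering theory. General theory}, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
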